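# Nonlinear Skorokhod equations driven by fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

We solve, globally in time and for every Hurst parameter $H\in(0,1)$, scalar stochastic differential equations driven by fractional Brownian motion in which the integral is a Skorokhod integral and the diffusion coefficient is nonlinear. Both coefficients may be random and anticipating, and the initial value may be any integrable random variable. We treat the equation as a conservation law on Wiener space and show that exactly one solution satisfies an entropy condition of Tanaka type. Without this condition, uniqueness fails for every non-affine autonomous diffusion coefficient in our class. It can fail even for Brownian motion with smooth coefficients and a deterministic initial value.

## 1. Introduction

Let $B$ be a one-dimensional fractional Brownian motion (fBM) on $I=[0,1]$ with Hurst parameter $H\in(0,1)$. This paper concerns the SDE

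$$X_t=X_0+\int_0^t\sigma(s,X_s)\,dB_s+\int_0^tb(s,X_s)\,ds,\qquad t\in I,\tag{1.1}$$

where the stochastic integral is a Skorokhod integral, and $X_0$, $\sigma$ and $b$ may depend on the whole path of $B$.

The $L^2$ norm of a Skorokhod integral involves the derivative of its integrand, so each step of Picard's iteration loses a derivative. Global results have therefore been largely confined to diffusion coefficients that are linear in $x$. Buckdahn [6] treated such equations by anticipating Girsanov transformations. Jien and Ma [12, Theorem 6.2] carried this method to fractional Wiener space, and proved existence and uniqueness for $\sigma(t,x)=\sigma_t(\omega)x$, a random Lipschitz drift and $X_0\in L^p$, $p\ge2$. For linear and semilinear equations with $H<1/2$, see also [13, 17].

For nonlinear $\sigma$, the general results known to us are local. When $H=1/2$ and $X_0$ is Fréchet differentiable, Buckdahn [5] constructed a solution up to a small random time, and gave additional conditions under which it is global. When $H>1/2$, Hu [11] obtained a solution up to a random time, allowing anticipating coefficients. Hu also observed that (1.1) is a first-order hyperbolic equation in infinitely many variables. His construction stops when the characteristic map ceases to be invertible.

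The statement one would like is the analogue of Itô's theorem: a unique global solution for every initial value. We prove its existence half and disprove its uniqueness half. For all $H\in(0,1)$ and $X_0\in L^1$, under hypotheses (H1) and (H2) below, (1.1) has a global solution. Exactly one solution satisfies an entropy condition, and it depends monotonically and $L^1$-continuously on the data (Theorem 6.2). For $b=0$ and $\sigma=\sigma(x)$, uniqueness among *all* solutions holds for every initial value if and only if $\sigma$ is affine (Theorem 7.1). Thus the linearity assumed in [12] is unnecessary for existence, but cannot be dropped from the uniqueness assertion.

The Skorokhod integral is a divergence, so (1.1) is a scalar conservation law whose space variable is $\omega$. Its solutions should continue past the crossing of characteristics by forming shocks. We adapt the entropy inequalities of Kruzhkov [15], replacing his constants by the flow of Doss [9] and Sussmann [19]. Related uses of flows and of random constants appear in [10, 14, 18], where the space variable is finite-dimensional and separate from the noise. Our construction follows Brenier's level-set formulation and transport-collapse scheme [3, 4], with a weighted projection in place of his rearrangement. The main difficulty is that the direction of transport does not belong to the Cameron–Martin space. We overcome it by a Lipschitz estimate in a weighted $L^1$ norm on paths.

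Two comments on scope are needed. First, the operator $\delta$ in [12] is the Skorokhod integral with respect to the Brownian motion in the Volterra representation of the fBM. Equations with that integral fall under our case $H=1/2$, with coefficients depending on the fBM. For $H\ne1/2$ we integrate against the fBM itself. Second, our assumptions on $b$ and $X_0$ are weaker than those of [12], but we require $\sigma$ to be $C^1$, including in time, with $\sigma_x$ locally Lipschitz. So we do not recover every linear coefficient allowed there, and we leave merely Lipschitz $\sigma$ open.

Section 2 defines solutions and entropy solutions, and Section 3 collects the analytic tools. Section 4 solves the level-set equation, and Section 5 derives the comparison inequality. The main theorem is proved in Section 6, and Section 7 treats non-uniqueness.

## 2. Preliminaries

We assume that the $\sigma$-field of $(\Omega,\mathcal F,P)$ is generated by $B$. Let $R(t,s)=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$ and

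$$\Lambda(t,s)=|\partial_tR(t,s)|\le t^{2H-1}+|t-s|^{2H-1},\qquad \rho_t(s)=\int_0^t\Lambda(r,s)\,dr .$$

The functions $\Lambda(\cdot,s)$, $s\in I$, are uniformly integrable, and $\rho_*=\sup_s\rho_1(s)<\infty$.

Let $\mathbb G$ be a Banach space with a Schauder basis. A $\mathbb G$-valued Gaussian vector $G$ in the first chaos of $B$ is *admissible* if

$$E[B_tG]=\int_0^tg_s\,ds\quad\text{for some }g\in L^1(I;\mathbb G).$$

Examples are $(B_{s_1},\dots,B_{s_d})$, and $B$ itself in $L^p(I)$ when $p(1-2H)<1$. For $H=1/2$, every Hilbert-valued vector in the first chaos is admissible. This includes an fBM of any index built from $B$, viewed in $L^2(I)$ or at finitely many times.

A *test process* has the form $\Phi_t=\phi(\tau(t),\Gamma)$, where $\phi\in C_b^\infty$, $\tau:I\to\mathbb R^m$ is absolutely continuous, and $\Gamma$ is admissible in $\mathbb R^n$. Its time derivative is $\dot\Phi$, and

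$$\mathbb D\Phi_t=\sum_i\frac{\partial\phi}{\partial\Gamma_i}(\tau(t),\Gamma)\,\frac d{dt}E[B_t\Gamma_i].$$

Let $A,Q,f$ be measurable processes with $\sup_tE(|A_t|+|Q_t|)<\infty$ and $f\in L^1(I\times\Omega)$. We write $dA\le Q\,dB+f\,dt$ if, for all $t\in I$ and all test processes $\Phi\ge0$,

$$E[A_t\Phi_t]\le E[A_0\Phi_0]+\int_0^tE[A_s\dot\Phi_s+Q_s\mathbb D\Phi_s+f_s\Phi_s]\,ds.\tag{2.1}$$

We write $dA=Q\,dB+f\,dt$ if equality always holds. By Fubini's theorem, it suffices to check equality for time-independent $\Phi$.

**Definition 2.1.** A *solution* of (1.1) is a measurable process $X$, bounded in $L^1(\Omega)$ and starting from $X_0$, such that $dX=\sigma(t,X)\,dB+b(t,X)\,dt$.

This is the duality relation that defines the Skorokhod integral. If $H\ge1/2$ and all terms are square integrable, it says exactly that $1_{[0,t]}\sigma(\cdot,X)\in\operatorname{Dom}\delta$ and that (1.1) holds. For $H<1/2$ it defines an extended divergence, as in [8, 13, 17].

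Our hypotheses are the following.

**H1.** $\sigma(t,x,\omega)=\sigma(t,x,G(\omega))$, where $G$ is admissible, $\sigma\in C^1(I\times\mathbb R\times\mathbb G)$, and
$$|\sigma_x|\le L,\qquad|\sigma|+|\sigma_t|+|\sigma_y|\le L(1+|x|).$$
For each $M$, the derivative $\sigma_x$ is Lipschitz in $(x,y)\in[-M,M]\times\mathbb G$, uniformly in $t$.

**H2.** $b(t,x,\omega)$ is measurable, $b(\cdot,0)\in L^1(I\times\Omega)$, and $|b(t,x)-b(t,x')|\le\gamma_t|x-x'|$ for some $\gamma\in L^1(I)$.

Put $\lambda_t=1+t^{2H-1}+|g_t|+\gamma_t$. We abbreviate $\sigma(t,X_t,G)$ to $\sigma(X)$, and similarly for $b$.

Let $\varphi(t,z,u,y)$ solve $\partial_u\varphi=\sigma(t,\varphi,y)$ with $\varphi|_{u=0}=z$. With $\sigma$ and its derivatives evaluated at $(t,\varphi,y)$, define

$$a=\sigma_x,\qquad J=\varphi_z=\exp\int_0^ua\,du',\qquad\kappa=\varphi_t+Ht^{2H-1}\sigma\sigma_x+(\sigma_y+\sigma_x\varphi_y)g_t .$$

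Gronwall's lemma gives

$$e^{-L|u|}\le J\le e^{L|u|},\qquad|\varphi|+|\varphi_t|+|\varphi_y|+\lambda_t^{-1}|\kappa|\le C(1+|z|)e^{C|u|}.\tag{2.2}$$

For bounded $(z,u)$, the functions $a$ and $J$ are Lipschitz in $(z,u,y)$, uniformly in $t$. As random fields, all these functions are evaluated at $(u,y)=(B_t,G)$. In particular, we put $\psi^z_t=\varphi(t,z,B_t,G)$ and $\kappa^z_t=\kappa(t,z,B_t,G)$. The map $z\mapsto\psi_t^z$ is an increasing bijection of $\mathbb R$.

**Lemma 2.2.** *For every $z$, $d\psi^z=\sigma(\psi^z)\,dB+\kappa^z\,dt$.*

**Proof.** Let $\Gamma$ be admissible in $\mathbb R^n$. The covariance matrix of $(B_t,\Gamma)$ is absolutely continuous in $t$. Differentiating its characteristic function gives

$$\frac d{dt}EF(t,B_t,\Gamma)=E\Big[F_t+Ht^{2H-1}F_{uu}+\nabla_\Gamma F_u\cdot\frac d{dt}E[B_t\Gamma]\Big]$$

for smooth compactly supported $F$. By truncation and mollification, the integrated formula extends to $F=\varphi(t,z,u,\pi_nG)\Phi_t$. Here $\pi_n$ is the $n$th basis projection of $\mathbb G$, and $\Gamma$ comprises $\pi_nG$ and the arguments of $\Phi$. Now use $\varphi_u=\sigma$ and $\varphi_{uu}=\sigma\sigma_x$, and let $n\to\infty$ using (2.2). $\square$

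Let $[x,f]$ equal $f$ if $x>0$, $f^+$ if $x=0$, and $0$ if $x<0$. This function is upper semicontinuous, and $|[x,f]|\le|f|$.

**Definition 2.3.** Two pairs of processes $(X,f)$ and $(X',f')$ are *compatible* if

$$d(X-X')^+\le\big(\sigma(X\vee X')-\sigma(X')\big)\,dB+[X-X',f-f']\,dt,\tag{2.3}$$

and the same holds with the pairs interchanged. Here $X,X'$ are bounded in $L^1(\Omega)$ and $f,f'\in L^1(I\times\Omega)$. An *entropy pair* is a pair compatible with $(\psi^z,\kappa^z)$ for every $z$. An *entropy solution* of (1.1) is a process $X$, starting from $X_0$, such that $(X,b(X))$ is an entropy pair.

Since the $\psi^z$ are ordered, Lemma 2.2 shows that each $(\psi^z,\kappa^z)$ is an entropy pair. By upper semicontinuity, compatibility passes to the limit when $X^n_t\to X_t$ in $L^1$ uniformly in $t$ and $f^n\to f$ in $L^1(I\times\Omega)$.

*Remark 2.4.* Inequality (2.3) is Tanaka's formula with a non-positive local time. Suppose that $H=1/2$, that $X_0$ and $\sigma$ are non-random, and that $b$ is progressive with $b(\cdot,0)$ bounded. If $X$ is the Itô solution, the local time of $X-\psi^z$ at zero vanishes because $\sigma$ is Lipschitz [16]. So the Itô solution is an entropy solution.

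## 3. Monotone projections and Lipschitz functionals

For a continuous weight $J>0$ on $[-M,M]$, let $P_J$ be the projection of $L^2(J\,dz)$ onto the convex cone of non-decreasing functions.

**Lemma 3.1.** *Let $f$ be Lipschitz and $\hat f=P_Jf$.*

(i) *$\operatorname{Lip}\hat f\le\operatorname{Lip}f$. On Lipschitz functions, $P_J$ preserves order and is a contraction in the supremum norm.*

(ii) *For any other weight $J'$, $\|P_{J'}f-\hat f\|_\infty\le\|1-J/J'\|_\infty\|f-\hat f\|_\infty$.*

(iii) *For smooth $\chi\ge0$, $\int_z^M\chi(\hat f)(\hat f-f)J\ge0$, with equality at $z=-M$.*

**Proof.** We use the classical description of $P_J$. In the variable $\int_{-M}^zJ$, let $F$ be a primitive of $f$ and $\check F$ its greatest convex minorant. The gap $D=F-\check F\ge0$ vanishes at both endpoints. The continuous function $\check F'$ is constant on each component of $\{D>0\}$, and equals $f$ at the interior zeros of $D$. Hence its Lipschitz constant in $z$ is at most that of $f$.

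For bounded non-decreasing $w$, integration by parts gives

$$\int(f-\check F')(w-\check F')J\,dz=-\int D\,dw\le0.\tag{3.1}$$

This inequality characterizes the projection, so $\check F'=\hat f$. The slope of a convex minorant is given by

$$\hat f(z)=\sup_{\alpha<z}\,\inf_{\beta>z}\ \int_\alpha^\beta fJ\Big/\int_\alpha^\beta J,$$

which proves the rest of (i).

By (3.1), the function $f_1=\hat f+(J/J')(f-\hat f)$ satisfies $P_{J'}f_1=\hat f$. The last formula is valid for all continuous functions, so $\|P_{J'}f-P_{J'}f_1\|_\infty\le\|f-f_1\|_\infty$. This is (ii).

Finally, $D(z)=\int_z^M(\hat f-f)J$ and $D\,d\hat f=0$. So the integral in (iii) equals $\chi(\hat f(z))D(z)$. $\square$

Now fix an integrable function $\ell\ge1$ on $I$, and put

$$\mathbb X=L^1(I,\ell_s\,ds)\times\mathbb G,\qquad\mathbf w=(B,G),\qquad e_t=(\partial_tR(t,\cdot),g_t).$$

Then $\mathbf w$ is a Gaussian vector in $\mathbb X$, and $\int_0^1\|e_t\|\,dt<\infty$. The vector $\int_0^te_s\,ds=E[B_t\mathbf w]$ lies in the Cameron–Martin space $\mathcal H$ of $\mathbf w$. So for a.e. $t$, $e_t$ lies in the closure $\overline{\mathcal H}$ of $\mathcal H$ in $\mathbb X$.

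Let $U$ be Lipschitz on $\mathbb X\times\mathbb R$. Fix a countable dense $\mathbb Q$-subspace of $\mathcal H\times\mathbb R$ containing $(0,1)$. By Rademacher's theorem on finite-dimensional sections, the derivatives $\partial_vU(\mathbf w,z)$ in these directions exist and are additive in $v$, $P\otimes dz$-a.e. They extend to a linear form on $\overline{\mathcal H}\times\mathbb R$ of norm at most $\operatorname{Lip}U$. At time $t$ we set $\mathbb DU=\partial_{(e_t,0)}U$, which agrees with the earlier definition for smooth $U$.

Let $\nu=\ell_t\,dt\otimes P\otimes dz$, with $z$ restricted to a compact interval.

**Lemma 3.2.** *Let $U^n(t,p)$ be measurable, uniformly bounded and uniformly Lipschitz in $p\in\mathbb X\times\mathbb R$, and let $U^n\to U$ pointwise. Let $\Delta_n\downarrow0$, and let $V^n\to V$ in $L^1(\nu;\mathbb X\times\mathbb R)$, where $V$ takes values in $\overline{\mathcal H}\times\mathbb R$. Then, at $p=(\mathbf w,z)$, both $\partial_VU^n$ and*

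$$\Delta_n^{-1}\big(U^n(t,p)-U^n(t,p-\Delta_nV^n)\big)$$

*converge weakly in $L^1(\nu)$ to $\partial_VU$.*

**Proof.** Replace $V^n$ and $V$ by one simple field with values in the countable subspace above. This changes each expression, in $L^1(\nu)$, by at most a constant times the distance between the fields. We may therefore assume that $V^n=V=v$ is a constant in that subspace.

The expressions are then uniformly bounded, so it suffices to test them against smooth cylindrical functions with compact support in $z$. The Cameron–Martin formula moves the derivative or difference quotient onto the test function. Dominated convergence finishes the proof. $\square$

Call a bounded function $U(t,p)$ *regular* if

$$|U(t,p)-U(s,p')|\le C\Big(\|p-p'\|+\Big|\int_s^t\ell\,\Big|\Big).$$

**Lemma 3.3.** *A regular $U$ is the bounded pointwise limit of functions $U^n$, smooth in $z$, such that $U^n(\cdot,\mathbf w,z)$ and $U^n_z(\cdot,\mathbf w,z)$ are test processes. The derivatives $\dot U^n$, $\mathbb DU^n$, $U^n_z$ are bounded by $C\ell_t$, $C\|e_t\|$, $C$ respectively, and converge weakly to those of $U$. If $U$ is non-decreasing in $z$, so is $U^n$. If $U$ is constant on $\{\pm z\ge M\}$, then $U^n=U$ on $\{\pm z\ge M+1\}$.*

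**Proof.** Choose finite-rank operators $\pi_n$ on $\mathbb X$ converging strongly to the identity. Mollify $U(t,\pi_n\mathbf w,z)$ in the finitely many variables $\int_0^t\ell$, $\pi_n\mathbf w$ and $z$. The resulting functions are regular with uniform constants. Lemma 3.2 gives the convergence of $\mathbb DU^n$ and $U^n_z$, and integration in $t$ gives that of $\dot U^n$. $\square$

Because of these bounds, the derivatives converge when integrated against any weight whose product with the corresponding bound is integrable.

## 4. Brenier's scheme revisited

A solution of (1.1) may be discontinuous in $\omega$. As in [4], we shall obtain it from the zero set of a Lipschitz function of one more variable.

A *level function* is a function $Y$ with values in $[-1,1]$, regular for some $\ell$, non-decreasing in $z$, and equal to $\pm1$ for $\pm z\ge M$. We say that $Y$ solves the *level-set equation* with coefficients $(a,J,c)$ on a subset of $I\times\Omega$ if the following holds. For every smooth non-decreasing $\theta$ with $\theta'$ compactly supported in $(-1,1)$, put

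$$U=\theta(Y),\qquad\zeta=\dot U+a\,\mathbb DU+c\,U_z .$$

Then, a.e. on that subset,

$$\int_z^\infty\zeta J\,dz'\ge0\quad\text{for all }z,\qquad\int_{\mathbb R}\zeta J\,dz'=0.\tag{4.1}$$

In this section only, $a$ and $J$ denote general functions.

**Theorem 4.1.** *Let $a(t,z,u,y)$ and $J(t,z,u,y)$ be bounded, continuous, and Lipschitz in $(z,u,y)$ uniformly in $t$, with $\inf J>0$. Let $c(t,z,y)$ be measurable and satisfy, for some $k\in L^1(I)$,*

$$|c|\le k_t(1+|z|),\qquad|c|+\operatorname{Lip}_{z,y}c\le Ck_t .$$

*Let $\xi:\mathbb G\to[-m,m]$ be Lipschitz, and put $M=(m+2)\exp(2\int_0^1k)$. Then there is a level function, with this $M$, that solves the level-set equation on $I\times\Omega$ and starts from $Y_0=(-1)\vee(z-\xi(y))\wedge1$.*

**Proof.** *Choice of the norm.* For $p=(\beta,y,z)$, where $\beta$ is a path, set

$$V_s(p)=\big(a(s,z,\beta_s,y)\,e_s,\ c(s,z,y)\big),\qquad|p|_s=|\beta_s|+|y|+|z|,$$

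$$\|p\|_t=(1+\operatorname{Lip}\xi)(|y|+|z|)+\int_0^t\ell_s|p|_s\,ds.$$

Put $k'=1+k+|g|$. There is $C_1\ge1$, independent of $\ell$, such that both $\|V_s(p)\|_s$ and $\|V_s(p)-V_s(p')\|_s/|p-p'|_s$ are at most

$$C_1\Big(k'_s+\int_0^s\big(\Lambda(s,r)+k'_s\big)\ell_r\,dr\Big).\tag{4.2}$$

Let $C_2=\operatorname{Lip}J/\inf J$ and $\varepsilon=1/(1+2C_2)$. We choose $\ell$ so that (4.2) equals $\varepsilon\ell_s$. By uniform integrability,

$$\sup_r\int_r^1e^{-\alpha(s-r)}\big(\Lambda(s,r)+k'_s\big)\,ds\to0\qquad(\alpha\to\infty).$$

So this Volterra equation is solved by a Neumann series in $L^1(e^{-\alpha s}ds)$ for large $\alpha$, and its solution satisfies $\ell\ge1$. With this choice,

$$\|V_s(p)\|_s\le\varepsilon\ell_s,\qquad\|V_s(p)-V_s(p')\|_s\le\varepsilon\ell_s|p-p'|_s.\tag{4.3}$$

*The scheme.* Divide $I$ into intervals $I_j=[t_j,t_{j+1})$ with $\int_{I_j}\ell=\Delta$, where $\Delta$ is so small that $\int_{I_j}k\le1/2$. Define

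$$V^j(p)=\int_{I_j}V_s(p)\,ds,\qquad J^j(p)=\frac1\Delta\int_{I_j}\ell_sJ(s,z,\beta_s,y)\,ds,$$

$$\tilde Y_{j+1}(p)=Y_j\big(p-V^j(p)\big),\qquad Y_{j+1}=P_{J^j}\tilde Y_{j+1}.$$

The projection acts in $z\in[-M,M]$ for fixed $(\beta,y)$, and we put $Y_{j+1}=\pm1$ for $\pm z>M$.

Let $1+M_j=(m+2)\exp(2\int_0^{t_j}k)$. We prove by induction that $|Y_j|\le1$, that $Y_j=\pm1$ for $\pm z\ge M_j$, and that

$$|Y_j(p)-Y_j(p')|\le\|p-p'\|_{t_j}.\tag{4.4}$$

The first two properties pass to $\tilde Y_{j+1}$, with $M_{j+1}$, by the growth bound on $c$ and the inequality $(1-x)e^{2x}\ge1$ on $[0,\frac12]$. They pass to $Y_{j+1}$ because, by order preservation, it lies between the monotone functions $\inf_{z'\ge z}\tilde Y_{j+1}$ and $\sup_{z'\le z}\tilde Y_{j+1}$.

Write $N=\int_{I_j}\ell_s|p-p'|_s\,ds$. From (4.3) and (4.4),

$$|\tilde Y_{j+1}(p)-\tilde Y_{j+1}(p')|\le\|p-p'\|_{t_j}+\varepsilon N,\qquad|\tilde Y_{j+1}-Y_j|\le\varepsilon\Delta.$$

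The projection fixes $Y_j$, so

$$|Y_{j+1}-Y_j|\le\varepsilon\Delta,\qquad|Y_{j+1}-\tilde Y_{j+1}|\le2\varepsilon\Delta.\tag{4.5}$$

Suppose first that $z=z'$. Then $|1-J^j(p)/J^j(p')|\le C_2N/\Delta$, uniformly in $z$. Lemma 3.1(i) and (ii) give

$$|Y_{j+1}(p)-Y_{j+1}(p')|\le\|p-p'\|_{t_j}+\varepsilon N+2\varepsilon C_2N=\|p-p'\|_{t_{j+1}}.$$

If instead $(\beta,y)=(\beta',y')$, the same bound follows from Lemma 3.1(i). The seminorm is the sum of its $(\beta,y)$ part and its $z$ part, so (4.4) holds for $j+1$.

*The limit.* Put $Y^\Delta_t=Y_j$ on $I_j$. By (4.4), (4.5) and the separability of $\mathbb X$, a subsequence converges pointwise, as $\Delta\to0$, to a level function $Y$. For $t\in I_j$, set

$$\zeta^\Delta=\frac{\ell_t}\Delta\big(\theta(Y_{j+1})-\theta(Y_j)\big)+\frac{\ell_t}\Delta\big(\theta(Y_j)-\theta(\tilde Y_{j+1})\big).$$

Both terms are bounded by $C\ell_t$. The time primitive of the first converges to $U_t-U_0$, so the first term converges weakly to $\dot U$. The averages $V^j/\Delta$ converge to $V_t/\ell_t$ in $L^1(\nu)$. By Lemma 3.2, the second term therefore converges weakly to $a\,\mathbb DU+cU_z$. Thus $\zeta^\Delta\to\zeta$ weakly in $L^1(dt\,dP\,dz)$.

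On the other hand, (4.5) gives

$$\zeta^\Delta=\frac{\ell_t}\Delta\,\theta'(Y_{j+1})(Y_{j+1}-\tilde Y_{j+1})+O(\ell_t\Delta).$$

By Lemma 3.1(iii), $\int_z^M\zeta^\Delta J^j\ge-C\ell_t\Delta$, and this integral is $O(\ell_t\Delta)$ at $z=-M$. Since $J^j\to J$ boundedly, we obtain (4.1) for rational $z$, and then for all $z$ by continuity. $\square$

## 5. An anticipating Tanaka inequality for fBM

We return to the functions $a$ and $J$ of Section 2. They satisfy the assumptions of Theorem 4.1 only after truncation, so we need to localize. For a continuous path $\eta$ and $N>0$, the *cone* with center $\eta$ and radius $N$ is the family of events

$$\mathcal C_t=\{|B_s-\eta_s|+L\rho_t(s)\le N\text{ for all rational }s\in I\}.$$

Note that

$$\{\|B-\eta\|_\infty\le N-L\rho_*\}\subset\mathcal C_t\subset\{\|B-\eta\|_\infty\le N\}.$$

We say that $dA\le Q\,dB+f\,dt$ holds *on $\mathcal C$* if it holds after $A_t,Q_t,f_t$ are multiplied by $1_{\mathcal C_t}$. Compatibility and entropy pairs on $\mathcal C$ are defined accordingly, with integrability required only on $\mathcal C$.

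**Lemma 5.1.** *Compatible pairs are compatible on every cone.*

**Proof.** Inequality (2.3) has the form (2.1) with $|Q|\le LA$. Enumerate the rationals in $I$ as $s_i$. Let $\vartheta_n$ be smooth and non-increasing, equal to $1$ on $(-\infty,N]$ and to $0$ on $[N+1/n,\infty)$. Put

$$w^n_t=\prod_{i\le n}\prod_\pm\vartheta_n\big(\pm(B_{s_i}-\eta_{s_i})+L\rho_t(s_i)\big).$$

Each factor, and hence the product, satisfies $\dot w+L|\mathbb Dw|\le0$. So $A\dot w^n+Q\,\mathbb Dw^n\le0$. Test (2.1) with $\Phi w^n$, discard this term, and use $w^n_t\to1_{\mathcal C_t}$. $\square$

Suppose that $(X,f)$ and $(X',f')$ are compatible on $\mathcal C$. By (H2),

$$[X-X',f-f']\le\gamma(X-X')^++\big(f-b(X)-f'+b(X')\big)^+.$$

Taking $\Phi=1$ and applying Gronwall's lemma, we obtain

$$E1_{\mathcal C_t}(X_t-X'_t)^+\le e^{\int_0^t\gamma}\Big(E(X_0-X_0')^++\int_0^tE1_{\mathcal C_s}\big(f-b(X)-f'+b(X')\big)_s^+\,ds\Big).\tag{5.1}$$

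For globally compatible pairs, the indicators may be omitted.

**Theorem 5.2.** *Let $c$ be a random field, continuous in $z$, with $\sup_{|z|\le M}|c|\in L^1(I\times\Omega)$. Let $Y$ solve the level-set equation with coefficients $(a,J,c)$ on a cone $\mathcal C$. Let $\tilde Z_t$ be the largest zero of $Y_t(\mathbf w,\cdot)$, and put*

$$\tilde X=\psi^{\tilde Z},\qquad\tilde f=(\kappa+Jc)|_{z=\tilde Z}.$$

*Then $(\tilde X,\tilde f)$ is compatible on $\mathcal C$ with every entropy pair on $\mathcal C$. In particular, it is itself an entropy pair on $\mathcal C$. The same holds for the smallest zero.*

**Proof.** Let $(X,f)$ be an entropy pair on $\mathcal C$, and define $Z$ by $X=\psi^Z$. Then

$$(X-\psi^k)^+=\int_k^\infty1_{z<Z}\,J\,dz,\qquad\sigma(X\vee\psi^k)-\sigma(\psi^k)=\int_k^\infty1_{z<Z}\,aJ\,dz.$$

Let $\theta$ rise from $0$ to $1$ on $[0,\epsilon]$, put $U=\theta(Y)$, and let $U^n$ be as in Lemma 3.3. Test the inequality for $(X-\psi^k)^+$ with $\Phi\,U^n_z(\cdot,k)\ge0$, and integrate over $k$. This gives, on $\mathcal C$,

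$$d\int_{-\infty}^ZUJ\,dz\le\Big(\int_{-\infty}^ZUaJ\,dz\Big)dB+\Big(\int_{-\infty}^Z\big\{(\dot U+a\mathbb DU)J+(f-\kappa)U_z\big\}\,dz\Big)dt,\tag{5.2}$$

at first with $U^n$ in place of $U$. The derivatives of $U^n$ enter linearly and vanish for $|z|>M+1$, and $a$ and $J$ are bounded on $\mathcal C$. So Lemma 3.3 gives (5.2) for $U$ itself.

We have $\dot U+a\mathbb DU=\zeta-cU_z$, and $\int_{-\infty}^Z\zeta J\le0$ by (4.1). The drift in (5.2) is therefore at most

$$\int_{-\infty}^Z(f-\kappa-Jc)\,U_z\,dz.\tag{5.3}$$

Let $\epsilon\to0$. Then $U\to1_{z>\tilde Z}$, and the probability measures $U_z\,dz$ concentrate at $\tilde Z$. So (5.3) has upper limit at most $[X-\tilde X,f-\tilde f]$. It is dominated by the integrable process $|f|+\sup_{|z|\le M}|\kappa+Jc|$. This proves (2.3) for $(X-\tilde X)^+$.

Starting instead from the inequalities for $(\psi^k-X)^+$, the same argument gives an inequality for $\int_Z^\infty(1-U)J\,dz$. Its $dB$ coefficient is $\int_Z^\infty(1-U)aJ\,dz$, and its drift is

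$$-\int_Z^\infty\zeta J\,dz+\int_Z^\infty(\kappa+Jc-f)\,U_z\,dz.$$

The first term is non-positive by (4.1). Letting $\epsilon\to0$ gives (2.3) for $(\tilde X-X)^+$.

By Lemma 5.1 we may take $(X,f)=(\psi^z,\kappa^z)$, so $(\tilde X,\tilde f)$ is an entropy pair on $\mathcal C$. For the smallest zero, let $\theta$ rise on $[-\epsilon,0]$. $\square$

## 6. Nonlinear stochastic differential equations driven by fBM

We shall build approximate solutions from Theorem 4.1 and prove their convergence by (5.1). The moment bounds need one more ingredient. For a continuous path $\beta$ starting at zero, put

$$v_\epsilon(\beta)=\inf\Big\{\int_0^1|\dot\eta|\,dt:\ \eta\in C^1(I),\ \eta_0=0,\ \|\beta-\eta\|_\infty<\epsilon\Big\}.$$

The infimum may be taken over a fixed countable set of paths. The following lemma is essentially known [1], and our proof follows the idea of [7].

**Lemma 6.1.** *$E\exp(Cv_1(B))<\infty$ for every $C$.*

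**Proof.** Let $h$ be a Cameron–Martin path of norm at most $r$. Let $0=s_0<\dots<s_N$ be the successive times at which $h$ has moved by $1/8$. Smoothing the polygon through these points shows that $v_{1/2}(h)\le N/8$. For suitable signs,

$$N/8\le r\,\Big\|\sum_i\pm(B_{s_{i+1}}-B_{s_i})\Big\|_{L^2(\Omega)}.$$

If $H\ge1/2$, the increments are non-negatively correlated and the norm is at most $1$. If $H<1/2$, they are negatively correlated, while each is positively correlated with their sum. The squared norm is then at most $2\sum_i(s_{i+1}-s_i)^{2H}\le2N^{1-2H}$. In both cases $N\le C(1+r^\alpha)$ with $\alpha<2$.

Choose $r_0$ with $P(v_{1/2}(B)\le r_0)\ge1/2$. By Borell's inequality [2], with probability at least $1-e^{-r^2/2}$ we can write $B=\beta+h$, where $v_{1/2}(\beta)\le r_0$ and $h$ has norm at most $r$. On that event, $v_1(B)\le r_0+C(1+r^\alpha)$. $\square$

We can now prove our main result.

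**Theorem 6.2.** *Let $H\in(0,1)$ and $X_0\in L^1(\Omega)$, and assume* (H1) *and* (H2).

(i) *Equation (1.1) has exactly one entropy solution $X$. It belongs to $C(I;L^1(\Omega))$ and is a solution in the sense of Definition 2.1.*

(ii) *If $X'$ is the entropy solution with the same $\sigma$ and with data $X'_0,b'$, then*

$$E(X_t-X_t')^+\le e^{\int_0^t\gamma}\Big(E(X_0-X_0')^++\int_0^tE\,(b-b')^+(s,X'_s)\,ds\Big).$$

(iii) *If $X_0\in L^p(\Omega)$ and $b(\cdot,0)\in L^p(I\times\Omega)$ with $p>1$, then $\sup_tE|X_t|^q<\infty$ for all $1\le q<p$. In particular, if $p>2$ and $H\ge1/2$, then $1_{[0,t]}\sigma(\cdot,X)\in\operatorname{Dom}\delta$ for all $t$.*

**Proof.** In Steps 1–4 we assume that $|X_0|\le m$ and $|b(t,0)|\le m$ for some $m\ge1$.

*Step 1. Approximate solutions.* Let $\mathcal C^n$ be the cone with center $0$ and radius $n$. The field

$$c^*=1_{\{|B_t|\le n\}}\,\big(b(t,\psi^z)-\kappa^z\big)/J$$

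is continuous in $z$. By (2.2), $|c^*|\le k_t(1+|z|)$ with $k=C_n\lambda$. Let $M$ be as in Theorem 4.1.

The quotient $c^*/(k_t(1+|z|))$ is a measurable map from $I\times\Omega$ into the unit ball of $C([-M,M])$. It is therefore an $L^1$ limit of maps into that ball which are Lipschitz in $z$ and in finitely many values of $B$, uniformly in $t$. Likewise, $X_0$ is an $L^1$ limit of Lipschitz functions of finitely many values of $B$, bounded by $m$. We append these values to $G$, which changes neither $\psi$ nor $\kappa$. We obtain $c$ and $\xi$ such that

$$E|\xi(G)-X_0|+E\int_0^11_{\mathcal C^n_t}\sup_{|z|\le M}J|c-c^*|\,dt\le2^{-n}.$$

After truncating the arguments $z$ at $\pm M$ and $u$ at $\pm n$, the coefficients $(a,J,c)$ satisfy the assumptions of Theorem 4.1. On $\mathcal C^n$, the truncation does not affect the level-set equation. Theorem 5.2 gives pairs $(X^n,f^n)$ and $(\underline X^n,\underline f^n)$, from the largest and the smallest zero respectively. Both satisfy

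$$E|X^n_0-X_0|+E\int_0^11_{\mathcal C_t^n}|f^n-b(X^n)|\,dt\le2^{-n}.\tag{6.1}$$

*Step 2. Convergence.* By Theorem 5.2, all these pairs with $n\ge N$ are mutually compatible on $\mathcal C^N$. By (5.1) and (6.1), $X^n$ and $\underline X^n$ converge geometrically, in the seminorm $\sup_tE1_{\mathcal C^N_t}|\cdot|$, to a common limit. Since $\mathcal C^N_1\uparrow\Omega$, this defines a measurable process $X$ starting from $X_0$. Moreover, $f^n\to b(X)$ in $L^1$ on each $\mathcal C^N$.

It follows that $(X,b(X))$ is compatible, on each $\mathcal C^N$, with every entropy pair. Apply (5.1) in both directions with $(\psi^0,\kappa^0)$. The resulting bound does not depend on $N$, so $\sup_tE|X_t|<\infty$. We may now let $N\to\infty$ in (2.3), and conclude that

$$(X,b(X))\text{ is compatible with every entropy pair.}\tag{6.2}$$

In particular, $X$ is an entropy solution.

*Step 3. A pointwise bound.* We claim that, for each $t$, almost surely,

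$$|X_t|\le m\,\Xi,\qquad\Xi=\exp\big(C(1+v_1(B))\big),\tag{6.3}$$

with $C$ independent of $m$. Fix $\eta\in C^1(I)$ with $\eta_0=0$, and let $\mathcal C$ be the cone with center $\eta$ and radius $1+L\rho_*$. Put

$$z_t=m\exp\Big(C'\int_0^t(\lambda_s+|\dot\eta_s|)\,ds\Big),\qquad Z(t,y)=\varphi(t,z_t,-\eta_t,y).$$

The truncation of $z-Z(t,y)$ to $[-1,1]$ is a level function. For $c=\partial_tZ+aZ_yg_t$ it has $\zeta=0$. So Theorem 5.2 gives a pair $(\tilde X,\tilde f)$, with $\tilde X_0=m$, that is compatible with $(X,b(X))$ on $\mathcal C$.

The flow property gives $\varphi(t,Z(t,y),u,y)=\varphi(t,z_t,u-\eta_t,y)$. Differentiating this identity in $t$ and $y$, we find

$$\tilde X_t=\varphi,\qquad\tilde f_t=\kappa+J\dot z_t-\sigma(\tilde X_t)\,\dot\eta_t,$$

where $\varphi,\kappa,J$ are now evaluated at $(t,z_t,B_t-\eta_t,G)$. On $\mathcal C$ we have $|B_t-\eta_t|\le1+L\rho_*$. Hence, by (2.2), $J$ is bounded below there, $|\tilde X_t|\le Cz_t$, and

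$$|\kappa|+|\sigma(\tilde X_t)\dot\eta_t|+|b(t,\tilde X_t)|\le C(\lambda_t+|\dot\eta_t|)\,z_t .$$

For $C'$ large, independently of $m$ and $\eta$, we therefore have $\tilde f\ge b(\tilde X)$ on $\mathcal C$. By (5.1), $X_t\le\tilde X_t\le Cz_1$ a.s. on $\{\|B-\eta\|_\infty<1\}$. The lower bound follows in the same way from $-z_t$. Taking the infimum over countably many $\eta$ proves (6.3).

*Step 4. Continuity and the equation.* The largest zero of a level function is upper semicontinuous in $t$, and the smallest is lower semicontinuous. The same is then true of $X^n$ and $\underline X^n$. Both converge to $X$ in probability, uniformly in $t$, so $X$ is continuous in probability. By (6.3), $X\in C(I;L^1)$.

Adding Lemma 2.2 to the inequality for $(X-\psi^z)^+$ gives

$$d(X\vee\psi^z)\le\sigma(X\vee\psi^z)\,dB+f^z\,dt,$$

where $f^z=b(X)$ on $\{X>\psi^z\}$ and $|f^z|\le|b(X)|+|\kappa^z|$ elsewhere. If $z\le0$ and $X_t\le\psi^z_t$, then $|z|e^{-L|B_t|}\le|X_t|+|\psi^0_t|$, and so

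$$|\kappa^z_t|\le C\lambda_t(1+|X_t|)e^{C|B_t|}.$$

This bound is integrable by (6.3) and Lemma 6.1. Letting $z\to-\infty$ gives $dX\le\sigma(X)\,dB+b(X)\,dt$. The reverse inequality follows from $(\psi^z-X)^+=\psi^z-X\wedge\psi^z$ as $z\to+\infty$. So $X$ is a solution.

*Step 5. General data.* Truncate $X_0$ and $b(\cdot,0)$ at $\pm m$, leaving $b(t,x)-b(t,0)$ unchanged. Let $X^{(m)}$ be the solution constructed above for these data. By (6.2) and (5.1), $X^{(m)}$ converges in $C(I;L^1)$ to a process $X$, and

$$\sup_tE|X_t-X^{(m)}_t|\le C\Big(E(|X_0|-m)^++E\int_0^1(|b(t,0)|-m)^+dt\Big).\tag{6.4}$$

Both the equation and (6.2) pass to the limit. This proves existence.

*Step 6. Uniqueness and moments.* By (6.2), inequality (5.1) applies to $X$ and any entropy solution with the same $\sigma$. This gives uniqueness and (ii).

Under the assumptions of (iii), the right side of (6.4) is at most $Cm^{1-p}$. By (6.3),

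$$P(|X_t|>2m\Xi)\le P(|X_t-X^{(m)}_t|>m)\le Cm^{-p}.$$

So $X_t/\Xi$ is bounded in $L^q$ for all $q<p$. Since $\Xi$ has all moments, Hölder's inequality proves (iii). $\square$

*Remark 6.3.* One cannot take $q=p$ in (iii). For $\sigma(x)=x$ and $b=0$, the solution is $X_t=X_0(B-R(t,\cdot))\exp(B_t-t^{2H}/2)$. Then $E|X_t|^p$ is a constant times $E[|X_0|^pe^{(p-1)B_t}]$, which may be infinite.

## 7. Failure of uniqueness without the entropy condition

Let $\mathcal M$ be the class of processes in $C(I;L^1)$ that are bounded in $L^q(\Omega)$ for every $q<\infty$.

**Theorem 7.1.** *Let $H\in(0,1)$, and assume* (H1) *and* (H2).

(i) *If $\sigma$ is affine in $x$, the entropy solution is the only solution of (1.1).*

(ii) *If $b=0$ and $\sigma=\sigma(x)$ is not affine, then for some $X_0$ equation (1.1) has two distinct solutions in $\mathcal M$.*

(iii) *Let $b=0$, and let $\sigma=\sigma(x)$ be smooth, with $\sigma(0)=0$ and $\sigma(x)=|x|$ for $|x|\ge1$. Then (1.1) with $X_0=0$ has a continuum of solutions in $\mathcal M$.*

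**Proof.** (i) Write $\sigma_x=\alpha(t,y)$. The difference $W$ of two solutions satisfies $dW=\alpha W\,dB+f\,dt$, with $W_0=0$ and $|f|\le\gamma|W|$. Fix $t$ and a function $\phi\in C_b^\infty$ of finitely many values of $B$, with $|\phi|\le1$. Append these values to $G$.

Let $\Theta_{s,t}$ be the flow of $\dot y=\alpha(s,y)g_s$. The function $U(s,y)=\phi(\Theta_{s,t}y)$ is regular and satisfies $\dot U+\alpha\,\mathbb DU=0$. By Lemma 3.3 it may be used as a test process, which gives $E[W_t\phi]\le\int_0^t\gamma_sE|W_s|\,ds$. Take the supremum over $\phi$ and apply Gronwall's lemma.

(ii) Suppose that uniqueness in $\mathcal M$ holds for every initial value. We first show that entropy solutions then dissipate nothing.

The process $\hat B_t=B_{1-t}-B_1$ is an fBM generating $\mathcal F$, with the same admissible vectors. By Definition 2.1, if $X$ solves the equation driven by $B$, then $X_{1-t}$ solves the equation driven by $\hat B$. Let $X,X'$ be entropy solutions with bounded initial values. Their time reversals lie in $\mathcal M$, so by our supposition they are entropy solutions for $\hat B$. Theorem 6.2(ii) gives

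$$E(X_0-X'_0)^+\le E(X_1-X_1')^+.$$

Consider the difference between the two sides of (2.1) for the relation (2.3), at $t=1$. It is a positive linear functional of $\Phi$ that vanishes at $\Phi=1$, so it vanishes identically. Cutting off in time and using $L^1$-continuity, we obtain

$$d(X-X')^+=\big(\sigma(X\vee X')-\sigma(X')\big)\,dB.\tag{7.1}$$

We contradict (7.1) with an oscillating initial value. Choose $k_1<k_2$ such that the slopes $a_i=\sigma'(k_i)$ differ, and let $0<h<k_2-k_1$. Let $X^k$ be the entropy solution starting from the constant $k$. Let $X$ be the entropy solution starting from $k_2+h$ on $\{\sin(B_1/\epsilon)>0\}$ and from $k_1$ elsewhere. Subtracting (7.1) for $X'=X^{k_i+h}$ from (7.1) for $X'=X^{k_i}$ gives $dA^i=Q^i\,dB$, where

$$A^i=\int_{X^{k_i}}^{X^{k_i+h}}1_{x<X}\,dx,\qquad Q^i=\int_{X^{k_i}}^{X^{k_i+h}}1_{x<X}\,\sigma'(x)\,dx.$$

Let $\bar A^i,\bar Q^i$ be the same integrals over $[k_i,k_i+h]$. As $t\to0$, they differ from $A^i,Q^i$ by $o(1)$ in $L^1$, uniformly in $\epsilon$. Also $|\bar Q^i-a_i\bar A^i|\le Ch^2$.

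The function $r(t)=R(t,1)$ is strictly increasing. Define $t_\epsilon$ by $|a_1-a_2|\,r(t_\epsilon)=\pi\epsilon$, and put

$$\Phi^i_t=\sin\big((B_1-a_ir(t))/\epsilon\big).$$

Then $\dot\Phi^i+a_i\mathbb D\Phi^i=0$ and $|\mathbb D\Phi^i|\le\dot r/\epsilon$, and the integral of $\dot r/\epsilon$ over $[0,t_\epsilon]$ does not depend on $\epsilon$. Hence, as $\epsilon\to0$,

$$E[\bar A^i_{t_\epsilon}\Phi^i_{t_\epsilon}]=h\,E\big(\sin(B_1/\epsilon)\big)^++O(h^2)+o(1)=h/\pi+O(h^2)+o(1).$$

At time $t_\epsilon$ we have $\Phi^2=-\Phi^1$, and $0\le\bar A^1-\bar A^2\le h$. Adding the two identities gives

$$2h/\pi+O(h^2)+o(1)=E\big[(\bar A^1-\bar A^2)\Phi^1\big]_{t_\epsilon}\le h\,E(\Phi^1_{t_\epsilon})^+=h/\pi+o(1).$$

This is false for small $h$.

(iii) We work on the canonical path space. Let $\nu_x$ be the law of $B$ conditioned on $B_1=x$, multiplied by the standard normal density at $x$, so that $P=\int\nu_x\,dx$. An admissible variable is the sum of a linear functional of the bridge $B-B_1R(1,\cdot)$ and a multiple of $B_1$, so it is defined under each $\nu_x$. For $s\le t$, put

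$$h_{s,t}=R(t,\cdot)-R(s,\cdot),\qquad\mathcal E^\pm_{s,t}=\exp\big(\pm(B_t-B_s)-\tfrac12(t-s)^{2H}\big).$$

By the Cameron–Martin formula for the bridge, translation by $\pm h_{s,t}$ maps $\nu_0$ to $\mathcal E^\pm_{s,t}\,\nu_{\pm(r(t)-r(s))}$.

Let $F(\omega)=K\exp(2\|\omega\|_\infty)$ with $K\ge e^3$. On $\{0<\pm B_1<r(t)\}$, define $s$ by $r(t)-r(s)=|B_1|$ and put

$$U^\pm_t(\omega)=\mathcal E^\pm_{s,t}(\omega)\,F(\omega\mp h_{s,t}).$$

Put $U_t^\pm=0$ elsewhere. Since $\|h_{s,t}\|_\infty\le1$, we have $1\le U_t^\pm\le K\exp(4\|B\|_\infty+2)$ wherever $U^\pm_t\ne0$. The processes $U^\pm$ are a.s. continuous at each fixed time, so they belong to $\mathcal M$.

For a time-independent test process $\Phi$, the translation formula gives

$$E[U^\pm_t\Phi]=\int_0^t\!\!\int F(\omega)\,\Phi(\omega\pm h_{s,t})\,\nu_0(d\omega)\,dr(s).$$

Insert $\Phi(\omega\pm h_{s,t})=\Phi(\omega)\pm\int_s^t\mathbb D\Phi_{s'}(\omega\pm h_{s,s'})\,ds'$ and apply Fubini's theorem:

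$$E[U^\pm_t\Phi]=r(t)\int F\Phi\,d\nu_0\pm\int_0^tE[U^\pm_s\,\mathbb D\Phi_s]\,ds.$$

For $X=U^+-U^-$, the first terms cancel, so $dX=(U^++U^-)\,dB=|X|\,dB$. Since $X$ is either zero or at least $1$ in absolute value, $|X|=\sigma(X)$. Finally, $X_0=0$, and different values of $K$ give different solutions. $\square$

For $H=1/2$, part (iii) gives an Itô equation with a smooth Lipschitz coefficient whose only adapted solution is zero, but which has infinitely many anticipating Skorokhod solutions with moments of all orders.

## References

[1] Bednorz, W. and Łochowski, R. (2015). Integrability and concentration of the truncated variation for the sample paths of fractional Brownian motions, diffusions and Lévy processes. *Bernoulli* **21** 437–464.

[2] Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* **30** 207–216.

[3] Brenier, Y. (1984). Averaged multivalued solutions for scalar conservation laws. *SIAM J. Numer. Anal.* **21** 1013–1037.

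[4] Brenier, Y. (2009). $L^2$ formulation of multidimensional scalar conservation laws. *Arch. Ration. Mech. Anal.* **193** 1–19.

[5] Buckdahn, R. (1992). Skorohod stochastic differential equations of diffusion type. *Probab. Theory Related Fields* **93** 297–323.

[6] Buckdahn, R. (1994). Anticipative Girsanov transformations and Skorohod stochastic differential equations. *Mem. Amer. Math. Soc.* **111**.

[7] Cass, T., Litterer, C. and Lyons, T. (2013). Integrability and tail estimates for Gaussian rough differential equations. *Ann. Probab.* **41** 3026–3050.

[8] Cheridito, P. and Nualart, D. (2005). Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$. *Ann. Inst. H. Poincaré Probab. Statist.* **41** 1049–1081.

[9] Doss, H. (1977). Liens entre équations différentielles stochastiques et ordinaires. *Ann. Inst. H. Poincaré Sect. B* **13** 99–125.

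[10] Friz, P.K. and Gess, B. Stochastic scalar conservation laws driven by rough paths. arXiv:1403.6785.

[11] Hu, Y. Itô stochastic differential equations driven by fractional Brownian motions of Hurst parameter $H>1/2$. arXiv:1610.01137.

[12] Jien, Y.-J. and Ma, J. (2009). Stochastic differential equations driven by fractional Brownian motions. *Bernoulli* **15** 846–870.

[13] Jing, S. and León, J.A. Semilinear backward doubly stochastic differential equations and SPDEs driven by fractional Brownian motion with Hurst parameter in $(0,1/2)$. arXiv:1005.2017.

[14] Karlsen, K.H. and Storrøsten, E.B. On stochastic conservation laws and Malliavin calculus. arXiv:1507.05518.

[15] Kruzhkov, S.N. (1970). First order quasilinear equations in several independent variables. *Math. USSR-Sb.* **10** 217–243.

[16] Le Gall, J.-F. (1983). Applications du temps local aux équations différentielles stochastiques unidimensionnelles. In *Séminaire de Probabilités XVII. Lecture Notes in Math.* **986** 15–31. Springer.

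[17] León, J.A. and San Martín, J. Linear stochastic differential equations driven by a fractional Brownian motion with Hurst parameter less than 1/2. arXiv:math/0603636.

[18] Lions, P.-L., Perthame, B. and Souganidis, P.E. (2013). Scalar conservation laws with rough (stochastic) fluxes. *Stoch. Partial Differ. Equ. Anal. Comput.* **1** 664–686.

[19] Sussmann, H.J. (1978). On the gap between deterministic and stochastic ordinary differential equations. *Ann. Probab.* **6** 19–41.
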